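\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prob}[thm]{PROBLEM}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\fM}{{\mathfrak M}}
\newcommand{\whfM}{\widehat{\mathfrak M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Molino theory for equicontinuous foliated spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Molino sequence describes a foliated space as the quotient, by a free action of a compact group, of a foliated space which is transversely modeled on a locally compact group. Such sequences were known to exist for equicontinuous matchbox manifolds, and for minimal equicontinuous foliated spaces which satisfy a strong quasi-analyticity condition. We construct them for every compact minimal equicontinuous foliated space, and show that any two of them have a common quotient. When the leaves are smooth, the Molino space is foliated homogeneous. In that case we also prove that the compact minimal equicontinuous foliated spaces are exactly the inverse limits of minimal Riemannian foliations of closed manifolds.
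\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A foliation of a closed manifold $M$ is \emph{Riemannian} if its holonomy preserves a Riemannian metric on the local transversals. It is a \emph{Lie foliation} if its holonomy is given by left translations of a Lie group, and it is \emph{minimal} if all of its leaves are dense. Molino's theorem \cite{Molino} shows that a minimal Riemannian foliation is the quotient of a minimal Lie foliation by a free action of a compact Lie group.

A \emph{foliated space} $\fM$ is locally the product of a disc in $\mR^n$ with a transversal, which can be any locally compact separable metric space \cite{CC,MS}. It is a \emph{matchbox manifold} if it is compact and connected, and its transversals are totally disconnected. Ghys proposed in \cite[Appendix E]{Molino} that \emph{equicontinuous} foliated spaces be studied as topological Riemannian foliations. The counterparts of Lie foliations are the \emph{$G$-foliated spaces}, whose holonomy is given by left translations of a locally compact group $G$.

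Molino's theorem has been extended to this setting in two ways. \'Alvarez L\'opez and Moreira Galicia \cite{ALM}, building on \cite{ALC09,ALC10}, treated compact minimal equicontinuous foliated spaces whose holonomy pseudogroup and its closure are \emph{strongly quasi-analytic}. This condition asks that the maps in a suitable generating family be determined by their restrictions to arbitrarily small open sets. Under the same hypothesis, \'Alvarez L\'opez and Barral Lij\'o \cite{AB} supplied the compact group action and proved foliated homogeneity. The second extension, due to Dyer, Hurder and Lukina, drops quasi-analyticity but restricts the transversals.

\begin{thm}\cite[Theorem 1.2]{DHL}\label{thm-dhl}
Every smooth equicontinuous matchbox manifold $\fM$ is the base of a fibration whose total space is a homogeneous matchbox manifold, whose fiber is a profinite group, and which restricts to covering maps between leaves.
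\end{thm}

The proof of Theorem~\ref{thm-dhl} uses the theorem of Clark and Hurder \cite{CH} that such a space is a \emph{weak solenoid}, that is, an inverse limit of finite coverings of closed manifolds. The holonomy then becomes a group action on a clopen transversal, and one can pass to its Ellis group. For general transversals there is no such group action, and without quasi-analyticity the frames of \cite{ALM} are not available either. Quasi-analyticity does fail for many spaces \cite{DHL,HL}. Our first result removes both hypotheses.

\begin{thm}\label{thm-molino}
Let $\fM$ be a compact minimal equicontinuous foliated space. Then there exist a second countable locally compact group $G$, a compact minimal $G$-foliated space $\whfM$, and a compact metrizable group $\cD$ acting freely on $\whfM$ by foliated homeomorphisms, whose orbit map is a fibration
\begin{equation}\label{eq-molino}
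\cD\longrightarrow \whfM\stackrel{q}{\longrightarrow}\fM
\end{equation}
that restricts on each leaf to a covering of a leaf of $\fM$. Moreover:
\begin{enumerate}
\item if $\fM$ is smooth, then $\whfM$ is smooth and foliated homogeneous;
\item if $\fM$ is a matchbox manifold, then so is $\whfM$, and $\cD$ is profinite.
\end{enumerate}
\end{thm}

Here \emph{smooth} refers only to the leaf directions. Equicontinuous matchbox manifolds are minimal \cite[Theorem 4.12]{CH}, so Theorem~\ref{thm-molino} contains Theorem~\ref{thm-dhl}. Unlike \cite{ALM,AB}, we do not assert that the coverings of the leaves are the holonomy coverings.

We call \eqref{eq-molino} a \emph{Molino sequence}, and $\whfM$ a \emph{Molino space}; see Definition~\ref{def-molino}. Molino spaces need not be unique, even for weak solenoids \cite{DHL}. The next result, proved in Section~\ref{subsec-stability}, compares all of them.

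\begin{thm}\label{thm-tower}
A compact minimal equicontinuous foliated space $\fM$ has a tower of Molino spaces $\whfM_1\to\whfM_2\to\cdots$ such that every Molino space of $\fM$ admits a morphism onto $\whfM_\ell$ for all large $\ell$. There is a Molino space which is a quotient of all the others if and only if this tower is eventually constant.
\end{thm}

For a weak solenoid, the groups in this tower can be taken to be those which define the asymptotic discriminant of Hurder and Lukina \cite{HL}.

We next use the Molino space to determine the structure of $\fM$ itself. A \emph{Riemannian presentation} is a sequence $\{p_{\ell+1}\colon M_{\ell+1}\to M_\ell\mid \ell\geq0\}$ of smooth fiber bundles, where each $M_\ell$ is a closed manifold with a smooth minimal Riemannian foliation, and $p_{\ell+1}$ restricts on each leaf to a covering of a leaf.

\begin{thm}\label{thm-presentation}
A compact smooth foliated space is minimal and equicontinuous if and only if it is isomorphic, as a smooth foliated space, to the inverse limit of a Riemannian presentation.
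\end{thm}

\begin{cor}\label{cor-finite}
Let $\fM$ be a compact smooth minimal equicontinuous foliated space of finite topological dimension. Then $\fM$ is an inverse limit of finite coverings of a closed manifold with a minimal Riemannian foliation. If $\fM$ is also locally connected, then it is isomorphic to a Riemannian foliation of a closed manifold.
\end{cor}

For matchbox manifolds, the first assertion is the theorem of Clark and Hurder, which is not used in our proof. For spaces with smooth leaves, the second assertion removes both quasi-analyticity hypotheses from the main theorem of \cite{ALC10}.

\begin{cor}\label{cor-homogeneous}
A compact smooth minimal foliated space which is foliated homogeneous is an inverse limit of minimal Lie foliations of closed manifolds. The bonding maps can be taken to be principal bundles with compact Lie structure groups.
\end{cor}

These three results are proved in Section~\ref{sec-presentations}. The questions answered by Theorems~\ref{thm-molino} and \ref{thm-presentation} are not ours; to our recollection they are raised in the work of \'Alvarez L\'opez and Barral Lij\'o \cite{AB}.

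The main idea is developed in Sections~\ref{sec-transport} and \ref{sec-ellis}. Equicontinuity allows a transverse neighborhood of fixed size to be transported along every leafwise path. Without quasi-analyticity, a limit of such transports may fix this neighborhood and yet move points just outside of it. We therefore transport infinite \emph{chains} of points, each lying in the neighborhood of its predecessor. The chains form a compact space on which transport is still equicontinuous. Since a chain can be lengthened by placing a point in front of it, the limits of transports acquire a local group structure.

Several ingredients come from earlier work. Taking limits of holonomy maps follows \cite{Ellis,ALM,DHL}. The passage from right translations to homogeneity follows \cite{AB}, and Lie approximation was used in this subject in \cite{ALC10,ALM}. Our chains resemble those used for coverings of uniform spaces in \cite{BP}. The averaging in Section~\ref{subsec-averaging} adapts Weinstein's method for averaging submanifolds \cite{Weinstein}.

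\section{Equicontinuous foliated spaces}\label{sec-foliated}

In this section, we fix the definitions and record the one consequence of equicontinuity that we need.

\subsection{Regular atlases}
Throughout, foliated spaces are compact metric spaces with leaves of dimension $n\geq1$, and $d$ denotes the metric. A chart is a homeomorphism $(u,t)\colon U\to D\times T$, where $D=(-1,1)^n$. We call $t$ its \emph{transverse coordinate}. \emph{Smooth} means that derivatives of all orders along the leaves exist and are continuous in all variables.

A path is \emph{leafwise} if the transverse coordinates are locally constant along it. We use the following standard fact: if $x_k\to x$, then every leafwise path starting at $x$ is a uniform limit of leafwise paths starting at $x_k$.

An atlas $\{(u_i,t_i)\colon U_i\to D\times T_i\mid 1\leq i\leq\nu\}$ is \emph{regular} if each chart extends to a chart on a neighborhood of $\overline{U_i}$, and each plaque of $U_i$ meets at most one plaque of $U_j$. There are then transition maps $h_{ji}$ with $t_j=h_{ji}\circ t_i$ on $U_i\cap U_j$. Choose metrics $d_i$ on the compact spaces $\overline{T_i}$.

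\begin{defn}\label{def-equi}
The foliated space $\fM$ is \emph{equicontinuous} if it has a regular atlas with the following property. For every $\e>0$ there is $\delta>0$ such that, if $h$ is a composition of transition maps from an open subset of $T_i$ to $T_j$, and $t,t'$ lie in its domain, then $d_i(t,t')<\delta$ implies $d_j(h(t),h(t'))<\e$.
\end{defn}

This is the definition in \cite{DHL}. The definition in \cite{ALC09,ALM,AB} asks for equicontinuity of some generating family which is closed under composition and inversion. It implies ours, as one can refine the atlas until the transition maps are restrictions of members of that family.

Fix a regular atlas, and $\lambda>0$ such that every set of diameter at most $\lambda$ lies in a chart. Write $x\approx y$ if $d(x,y)<\lambda$ and the two points lie in a common plaque. They then lie in a common plaque of every chart that contains both. Thus $\approx$ is transitive on sets of diameter less than $\lambda$. For sufficiently close points, this relation does not depend on the atlas.

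\begin{lemma}\label{lem-parallel}
Assume that the atlas satisfies Definition~\ref{def-equi}. Let $\beta_k,\beta_k'$ be leafwise paths with $d(\beta_k(s),\beta_k'(s))<\lambda/2$ for all $s$, and $d(\beta_k(0),\beta_k'(0))\to0$. If $\beta_k(s_k)\to y$ and $\beta_k'(s_k)\to y'$, then $y\approx y'$.
\end{lemma}
\begin{proof}
Let $U_j$ contain $y$ and $y'$. Subdivide $[0,s_k]$ so finely that on each subinterval the two paths lie in a common chart. For large $k$, these charts followed by $U_j$ define a single composition of transition maps which takes the transverse coordinates of $\beta_k(0)$ and $\beta_k'(0)$ to $t_j(\beta_k(s_k))$ and $t_j(\beta_k'(s_k))$. The maps $t_i$ are uniformly continuous, so equicontinuity gives $t_j(y)=t_j(y')$.
\end{proof}

\subsection{$G$-foliated spaces}
Let $G$ be a locally compact group with identity $e$. A foliated space $Y$ is \emph{$G$-foliated} if it has an atlas whose transversals are open subsets of $G$, and such that the functions $t_jt_i^{-1}$ are locally constant. The formula $\theta(y,y')=t_i(y)^{-1}t_i(y')$ then defines a continuous map from a neighborhood of the diagonal in $Y\times Y$ to $G$, such that:
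\begin{itemize}
\item[(G1)] $\theta(y,y')\,\theta(y',y'')=\theta(y,y'')$ for nearby points $y,y',y''$;
\item[(G2)] for each $y$, the map $\theta(y,\cdot)$ is a transverse coordinate near $y$.
\end{itemize}
Conversely, given such a map $\theta$, the coordinates $\theta(y,\cdot)$ make $Y$ a $G$-foliated space. The works \cite{ALM,AB} allow $G$ to be a local group. This gives the same class of spaces, by the following result.

\begin{thm}\cite[Theorem 1.1]{DG}\label{thm-global}
Every locally compact local group is locally isomorphic to a topological group.
\end{thm}

A foliated space is \emph{foliated homogeneous} if its leaf-preserving homeomorphisms, that is, those which map leaves to leaves, act transitively on it.

\subsection{Molino sequences}
A continuous surjection $p\colon Y\to\fM$ of foliated spaces is \emph{flat} if $\fM$ is covered by charts $U\cong D\times T$ for which there are charts $p^{-1}(U)\cong D\times\widehat T$, in which $p$ is the product of the identity of $D$ with a map $\widehat T\to T$. Leafwise paths then lift uniquely, $p$ restricts to coverings between leaves, and a smooth structure on $\fM$ lifts to $Y$.

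\begin{defn}\label{def-molino}
A \emph{Molino sequence} for $\fM$ consists of a minimal $G$-foliated space $Y$, a flat map $p\colon Y\to\fM$, and a free continuous right action of a compact metrizable group $H$ on $Y$ by foliated homeomorphisms, whose orbits are the fibers of $p$. A \emph{morphism} of Molino spaces is a continuous map over $\fM$ which commutes with the lifting of leafwise paths.
\end{defn}

By minimality, a morphism $\Psi\colon Y\to Y'$ is surjective and is determined by its value at one point $y_0$. Define $\chi\colon H\to H'$ by $\Psi(y_0h)=\Psi(y_0)\chi(h)$. Then $\Psi(yh)=\Psi(y)\chi(h)$ holds on the leaf of $y_0$, and hence everywhere. So $\chi$ is a continuous epimorphism, and $\Psi$ is equivariant.

\section{Transport along leaves}\label{sec-transport}

In Sections~\ref{sec-transport} to \ref{sec-molino}, $\fM$ is a minimal equicontinuous foliated space, with an atlas as in Definition~\ref{def-equi}.

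\subsection{Normal pairs}
We first choose a preferred point in each plaque that passes near a given point $x$.

\begin{lemma}\label{lem-sigma}
There exist $0<r<\lambda/4$ and a continuous map $\sigma\colon\{(x,y)\mid d(x,y)<r\}\to\fM$ such that:
\begin{enumerate}
\item $\sigma(x,x)=x$ and $\sigma(x,y)\approx y$;
\item $\sigma(x,y)=\sigma(x,y')$ whenever $y\approx y'$ and both sides are defined.
\end{enumerate}
If $\fM$ is smooth, then $\sigma$ can be chosen smooth.
\end{lemma}
\begin{proof}
Choose continuous functions $\chi_i\colon\fM\to[0,1]$ with compact support in $U_i$, such that the interiors of the sets $\{\chi_i=1\}$ cover $\fM$. Take them smooth if $\fM$ is smooth. Put $\sigma_0(x,y)=y$. Given $z=\sigma_{i-1}(x,y)$, put $\sigma_i(x,y)=z$ if $x$ is not in the support of $\chi_i$. Otherwise, let $\sigma_i(x,y)$ be the point of $U_i$ with coordinates
\[
\bigl(\,\chi_i(x)u_i(x)+(1-\chi_i(x))u_i(z),\ t_i(z)\,\bigr).
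\]
By induction, $\sigma_i$ is defined and continuous near the diagonal, and $\sigma_i(x,x)=x$. For small $r$, all of the points $\sigma_i(x,y)$ lie within $\lambda/4$ of $x$, and so $\sigma_i(x,y)\approx y$.

Let $\sigma=\sigma_\nu$. Given $x$, choose $i$ with $\chi_i(x)=1$. Then $\sigma_i(x,y)$ depends only on $x$ and on the plaque of $y$, and so the same holds at all later steps. This gives (2).
\end{proof}

Fix such a map $\sigma$, smooth if $\fM$ is smooth. Call $(x,y)$ a \emph{normal pair} if $d(x,y)<r$ and $\sigma(x,y)=y$. For $\e<r$, let $\cN(\e)$ be the compact set of normal pairs with $d(x,y)\leq\e$.

\begin{defn}
A \emph{companion} of a leafwise path $\gamma$ is a leafwise path $\beta$ such that $(\gamma(s),\beta(s))$ is a normal pair for all $s$.
\end{defn}

By Lemma~\ref{lem-sigma}(2), a companion satisfies $\beta(s)=\sigma(\gamma(s),\beta(s_0))$ for $s$ near $s_0$. So there is at most one companion starting at a given point $y$, and we denote it by $\gamma_y$. Note that $\gamma$ is its own companion.

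By uniform continuity of $\sigma$, there is $\eta>0$ with the following property. If $(x,y)\in\cN(r/2)$, and $\gamma$ is a leafwise path from $x$ of diameter less than $\eta$, then $\gamma_y$ exists and
\begin{equation}\label{eq-short}
\gamma_y(s)=\sigma(\gamma(s),y).
\end{equation}

\begin{lemma}\label{lem-uniform}
For every $\e>0$ there is $\delta>0$ such that the following holds. Let $\beta,\beta'$ be companions of $\gamma,\gamma'$ for which the pairs $(\gamma(s),\beta(s))$ and $(\gamma'(s),\beta'(s))$ stay in $\cN(r/2)$. If $\sup_s d(\gamma(s),\gamma'(s))<\delta$ and $d(\beta(0),\beta'(0))<\delta$, then $\sup_s d(\beta(s),\beta'(s))<\e$.
\end{lemma}
\begin{proof}
Suppose not, and take counterexamples with $\delta_k\to0$, and times $s_k$ at which $d(\beta_k(s_k),\beta_k'(s_k))\geq\e$. We may assume that $\gamma_k(s_k)$ and $\gamma_k'(s_k)$ tend to $x$, that $\beta_k(s_k)\to y$, and that $\beta_k'(s_k)\to y'$. For large $k$ the paths $\beta_k,\beta'_k$ stay within $r+\delta_k<\lambda/2$ of each other, so $y\approx y'$ by Lemma~\ref{lem-parallel}. The pairs $(x,y)$ and $(x,y')$ are normal. Hence $y=\sigma(x,y)=\sigma(x,y')=y'$, a contradiction.
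\end{proof}

\subsection{Tubes}
The following notion replaces the clopen transversals that are used for matchbox manifolds.

\begin{defn}
A \emph{tube} is a compact set $\Sigma$, with $\cN(\delta)\subset\Sigma\subset\cN(r/2)$ for some $\delta>0$, which is invariant in the following sense. For every $(x,y)\in\Sigma$ and every leafwise path $\gamma$ from $x$, the companion $\gamma_y$ exists, and $(\gamma(s),\gamma_y(s))\in\Sigma$ for all $s$.
\end{defn}

\begin{lemma}\label{lem-tubes}
For every $0<\e<r/2$ there is a tube contained in $\cN(\e)$.
\end{lemma}
\begin{proof}
Take $\delta\leq\e$ from Lemma~\ref{lem-uniform}, and apply that lemma with $\gamma'=\beta'=\gamma$. It shows that a pair $(\gamma(s),\gamma_y(s))$ which starts in $\cN(\delta/2)$ stays in $\cN(\e)$ for as long as it stays in $\cN(r/2)$. So it never leaves $\cN(\e)$, and by \eqref{eq-short} the companion exists for all $s$.

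Let $\Sigma_0$ be the set of all pairs reached in this way, and let $\Sigma$ be its closure. The set $\Sigma_0$ is invariant. It suffices to check the invariance of $\Sigma$ for paths $\gamma$ of diameter less than $\eta$. Let $(x_k,y_k)\in\Sigma_0$ tend to $(x,y)$, and approximate $\gamma$ by leafwise paths $\gamma_k$ from $x_k$. By \eqref{eq-short}, $(\gamma(s),\gamma_y(s))$ is the limit of the pairs $(\gamma_k(s),\sigma(\gamma_k(s),y_k))\in\Sigma_0$.
\end{proof}

\subsection{Chains}
Fix a tube $\Sigma$. The space of \emph{chains} is the compact metrizable space
\[
C=\{(x_0,x_1,\ldots)\mid (x_k,x_{k+1})\in\Sigma \text{ for all } k\geq0\}\subset\prod_{k\geq0}\fM .
\]
Let $C_x$ be the set of chains with $x_0=x$. If $(x,y)\in\Sigma$ and $c\in C_y$, we write $(x,c)\in C_x$ for the chain obtained by placing $x$ in front of $c$.

Let $\gamma$ be a leafwise path from $x$, and let $c=(x_k)\in C_x$. Put $\gamma^0=\gamma$, and let $\gamma^{k+1}$ be the companion of $\gamma^k$ which starts at $x_{k+1}$. The \emph{transport} of $c$ along $\gamma$ is the chain $\tau_\gamma(c)=(\gamma^k(1))_{k\geq0}$. By construction,
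\begin{equation}\label{eq-shift}
\tau_\gamma(x,c)=\bigl(\gamma(1),\tau_{\gamma_y}(c)\bigr)\qquad\text{for }(x,y)\in\Sigma,\ c\in C_y .
\end{equation}

\begin{prop}\label{prop-transport}
The maps $\tau_\gamma\colon C_{\gamma(0)}\to C_{\gamma(1)}$ have the following properties.
\begin{enumerate}
\item They respect concatenation and reversal of paths, and depend only on the leafwise homotopy class of $\gamma$ relative to its endpoints.
\item $\tau_\gamma(c)$ is jointly continuous in $(\gamma,c)$, for the uniform topology on paths.
\item The family of all the maps $\tau_\gamma$ is uniformly equicontinuous.
\end{enumerate}
\end{prop}
\begin{proof}
The claims about concatenation and reversal follow from the uniqueness of companions.

Subdivide a path into pieces of diameter less than $\eta$, and apply \eqref{eq-short} to each piece. This shows that $\gamma_y$ depends continuously on $(\gamma,y)$ in the uniform topology. It also shows that the companions from $y$ of a leafwise homotopy with fixed endpoints form a leafwise homotopy. Their terminal point moves in a leaf while it forms a normal pair with a fixed point, so it is constant by Lemma~\ref{lem-sigma}(2). Induction on $k$ now gives (1) and (2).

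For (3), fix $k$ and $\e>0$. Put $\delta_k=\e$, and successively choose $\delta_{i-1}\leq\delta_i$ to satisfy Lemma~\ref{lem-uniform} for the number $\delta_i$. Suppose that two chains in $C_{\gamma(0)}$ are $\delta_0$-close in the coordinates $0,\ldots,k$. By induction, their paths $\gamma^i$ are uniformly $\delta_i$-close for $i\leq k$. So their transports are $\e$-close in these coordinates, whatever $\gamma$ may be.
\end{proof}

\section{The Ellis groupoid of a tube}\label{sec-ellis}

In this section, we pass to limits of transports, and show that they form a $G$-foliated space.

\subsection{Limits of transports}
For $x\in\fM$, let $E_x$ be the closure of $\{\tau_\gamma\mid\gamma(0)=x\}$ in the space of continuous maps $C_x\to C$, with the uniform topology. It is compact by the Arzel\`a--Ascoli theorem, and pointwise convergence in $E_x$ implies uniform convergence. Each $g\in E_x$ takes its values in a single space $C_{q(g)}$. The resulting map $q\colon E_x\to\fM$ is continuous, and it is onto because the leaf of $x$ is dense.

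\begin{prop}\label{prop-groupoid}
Let $g\in E_x$. If $f\in E_{q(g)}$, then $fg\in E_x$. Moreover, $g$ is a homeomorphism onto $C_{q(g)}$, and $g^{-1}\in E_{q(g)}$.
\end{prop}
\begin{proof}
Write $g=\lim\tau_{\gamma_k}$. Given a leafwise path $\beta$ from $q(g)$, choose leafwise paths $\beta_k$ from $\gamma_k(1)$ which converge uniformly to $\beta$. Then $\tau_{\beta_k}\tau_{\gamma_k}\to\tau_\beta g$ by Proposition~\ref{prop-transport}(2), so $\tau_\beta g\in E_x$. Taking limits in $\beta$ gives $fg\in E_x$.

Thus $\cD_x=\{g\in E_x\mid q(g)=x\}$ is a compact semigroup containing the identity. The inverse of a transport is a transport, so Proposition~\ref{prop-transport}(3) implies the following: if $g_k\in E_x$ and the distance from $g_k(c_k)$ to $g_k(c_k')$ tends to zero, then so does the distance from $c_k$ to $c_k'$.

Given $h\in\cD_x$, choose $m_1<m_2<\cdots$ such that $h^{m_k}$ converges. Apply the last remark with $g_k=h^{m_k}$ to see that $h^{m_{k+1}-m_k}$ tends to the identity. Any accumulation point of $h^{m_{k+1}-m_k-1}$ is then an inverse for $h$. So $\cD_x$ is a compact group.

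Finally, given $g\in E_x$, choose $f\in E_{q(g)}$ with $q(f)=x$. Both $fg\in\cD_x$ and $gf\in\cD_{q(g)}$ are invertible. Hence $g$ is bijective, and $g^{-1}=(fg)^{-1}f\in E_{q(g)}$.
\end{proof}

Fix a basepoint $o\in\fM$, and set
\[
\whfM=\whfM_\Sigma=E_o,\qquad \cD=\cD_\Sigma=\cD_o .
\]
Let $e\in\cD$ be the identity. By Proposition~\ref{prop-groupoid}, $\cD$ acts freely and continuously on $\whfM$ by composition on the right, and its orbits are the fibers of $q$. We give $\whfM$ a $\cD$-invariant metric.

\begin{prop}\label{prop-flat}
The space $\whfM$ is a minimal foliated space, $q$ is flat, and the lift from $g$ of a leafwise path $\gamma$ ends at $\tau_\gamma g$. The group $\cD$ acts by foliated homeomorphisms.
\end{prop}
\begin{proof}
For a chart $U_i\cong D\times T_i$, let $\widehat T_i=q^{-1}(\{0\}\times T_i)$. Send $(u,g)\in D\times\widehat T_i$ to $\tau_\gamma g$, where $\gamma$ is the segment from $0$ to $u$ in the plaque of $q(g)$. By Proposition~\ref{prop-transport}(2), this is a homeomorphism onto $q^{-1}(U_i)$; its inverse is given by transport along the reversed segments. By homotopy invariance, the transverse coordinate of one such chart is locally constant on the plaques of another. So these charts define a foliated space for which $q$ is flat, with the stated lifts.

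The leaf through $g$ consists of the maps $\tau_\gamma g$. Its closure is $E_{q(g)}\,g$, which equals $E_o$ by Proposition~\ref{prop-groupoid}. Finally, composition on the right commutes with lifting.
\end{proof}

\subsection{Right translations}
Let $S=\{a\in\whfM\mid(o,q(a))\in\Sigma\}$. This is a compact set containing $\cD$. For $g\in\whfM$ and $a\in S$, define a map $g\cdot a\colon C_o\to C$ by the equation
\begin{equation}\label{eq-product}
g\bigl(o,a(c)\bigr)=\bigl(q(g),(g\cdot a)(c)\bigr),\qquad c\in C_o .
\end{equation}
This is where it is essential that chains have infinite length.

\begin{lemma}\label{lem-product}
Equation \eqref{eq-product} defines a continuous map $\whfM\times S\to\whfM$, with the following properties.
\begin{enumerate}
\item $g\cdot k=gk$ for $k\in\cD$. In particular, $g\cdot e=g$.
\item For each $g$, the map $a\mapsto g\cdot a$ is a bijection from $S$ onto $\{g'\mid(q(g),q(g'))\in\Sigma\}$.
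\item For each $a$, the map $R_a\colon g\mapsto g\cdot a$ takes leafwise paths to leafwise paths.
\item There is a continuous right action $a\mapsto a^k$ of $\cD$ on $S$, fixing $e$, such that $(g\cdot a)k=(gk)\cdot a^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $g\cdot a$ depends continuously on $(g,a)$ in the uniform topology. If $g=\tau_\gamma$, then \eqref{eq-shift} gives $g\cdot a=\tau_{\gamma_y}a$ with $y=q(a)$, and this lies in $\whfM$. By continuity, $g\cdot a\in\whfM$ for all $g$. When $a=k\in\cD$ we have $\gamma_y=\gamma$, which gives (1).

The map in (2) is injective because $g$ is injective. Given $g'$ with $(q(g),q(g'))\in\Sigma$, define $a$ by $g^{-1}(q(g),g'(c))=(o,a(c))$. Since $g^{-1}$ is a limit of transports, the argument above shows that $a\in S$. Clearly $g\cdot a=g'$.

By \eqref{eq-shift}, we have $(\tau_\gamma g)\cdot a=\tau_{\gamma_y}(g\cdot a)$ with $y=q(g\cdot a)$. This proves (3).

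For $k\in\cD$, equation \eqref{eq-product} gives $(g\cdot a)k=g\cdot(ak)$ and $(gk)\cdot b=g\cdot(k\cdot b)$. So the identity in (4) holds with $a^k=k^{-1}\cdot(ak)$. This formula is continuous, and it defines an action by the injectivity in (2).
\end{proof}

\subsection{The structural group}
We now identify a neighborhood of $e$ in $S$ with a neighborhood of the identity in a group.

\begin{prop}\label{prop-group}
The space $\whfM$ is $G$-foliated for a second countable locally compact group $G$, in which a neighborhood of the identity is identified with a neighborhood of $e$ in $S$. For $g'$ near $g$ and $a$ near $e$, we have $\theta(g,g')=a$ if and only if $g'\approx g\cdot a$. Moreover,
\begin{equation}\label{eq-equivariance}
\theta(gk,g'k)=\theta(g,g')^k\ \ \text{for all }k\in\cD,\qquad \theta(g,gk)=k\ \ \text{for }k\in\cD\text{ near }e .
\end{equation}
\end{prop}
\begin{proof}
Let $g'$ be close to $g$. Move $g'$ in its plaque to the point $g''$ lying over $\sigma(q(g),q(g'))$. Since $\Sigma$ contains some $\cN(\delta)$, the pair $(q(g),q(g''))$ lies in $\Sigma$. So $g''=g\cdot a$ for a unique $a\in S$, and we define $\theta(g,g')=a$.

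The map $(g,a)\mapsto(g,g\cdot a)$ is a continuous injection of a compact space, so $\theta$ is continuous on a neighborhood of the diagonal. Also $\theta(g,g)=e$. By Lemma~\ref{lem-sigma}(2), for $g'$ near $g$ and $a$ near $e$ we have $\theta(g,g')=a$ exactly when $g'\approx g\cdot a$.

It follows that $\theta(g,\cdot)$ induces a homeomorphism from a local transversal at $g$ onto a neighborhood of $e$ in $S$. Its inverse sends $a$ to the plaque of $g\cdot a$. This is (G2), with values in $S$. By Lemma~\ref{lem-product}(3), $\theta(g,g')$ is also unchanged when $g$ moves a short distance in its plaque.

For $a,b$ in a small neighborhood of $e$, consider the two functions
\[
g\longmapsto\theta\bigl(g,(g\cdot a)\cdot b\bigr),\qquad g\longmapsto\theta(g\cdot a,g).
\]
They are continuous on $\whfM$, and are locally constant on the leaves by Lemma~\ref{lem-product}(3) and the last paragraph. As $\whfM$ is minimal, they are constant. Denote their values by $ab$ and $a^{-1}$. These depend continuously on $a$ and $b$.

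If $\theta(g,g')=a$ and $\theta(g',g'')=b$, then $g''\approx g'\cdot b\approx(g\cdot a)\cdot b$. This gives (G1). The axioms of a local group follow from (G1). For instance, put $g_1=g\cdot a$, $g_2=g_1\cdot b$ and $g_3=g_2\cdot c$. Then both $(ab)c$ and $a(bc)$ equal $\theta(g,g_3)$. In the same way, $ae=ea=a$ and $aa^{-1}=a^{-1}a=e$.

Thus a neighborhood of $e$ in $S$ is a locally compact metrizable local group. By Theorem~\ref{thm-global}, a smaller neighborhood is a neighborhood of the identity in a topological group $G$. Replacing $G$ by the subgroup generated by a compact neighborhood of the identity makes it second countable. Now (G1) and (G2) show that $\whfM$ is $G$-foliated, and \eqref{eq-equivariance} follows from Lemma~\ref{lem-product}(1) and (4).
\end{proof}

\section{Molino theory for foliated spaces}\label{sec-molino}

\subsection{Existence of Molino sequences}
Theorem~\ref{thm-molino} follows from Lemma~\ref{lem-tubes} and the following more precise statement.

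\begin{thm}\label{thm-molino-restate}
For every tube $\Sigma$, the sequence $\cD_\Sigma\to\whfM_\Sigma\to\fM$ is a Molino sequence, and $q$ is a Hurewicz fibration. If $\fM$ is smooth, then the foliated diffeomorphisms of $\whfM_\Sigma$ act transitively. If $\fM$ is a matchbox manifold, then so is $\whfM_\Sigma$, and $\cD_\Sigma$ is profinite.
\end{thm}
\begin{proof}
Propositions~\ref{prop-flat} and \ref{prop-group} show that we have a Molino sequence. Choose closed normal subgroups $\cD=\cD^{(0)}\supset\cD^{(1)}\supset\cdots$ with trivial intersection, such that each $\cD/\cD^{(m)}$ is a Lie group. A free action of a compact Lie group on a metric space defines a locally trivial principal bundle \cite{Gleason}. So $q$ is the inverse limit of the tower of bundles $\whfM/\cD^{(m+1)}\to\whfM/\cD^{(m)}$, and hence is a fibration.

Suppose that $\fM$ is smooth. Near $g_0\in\whfM$ use coordinates $(u,t)$, where $u$ is lifted from $\fM$ and $t=\theta(g_0,\cdot)$. If $g$ has coordinates $(u,t)$ and $a$ is near $e$, then $g\cdot a$ has transverse coordinate $ta$, and lies over the point $\sigma\bigl(q(g),q(g_0\cdot(ta))\bigr)$. Hence
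\[
R_a(u,t)=(F(u,t,a),\,ta),\qquad F(u,t,e)=u,
\]
where $F$ is smooth in $u$, with derivatives continuous in $(u,t,a)$.

By compactness and the inverse function theorem, for all $a$ near $e$ the map $R_a$ is a local foliated diffeomorphism which is injective on every ball of some fixed radius. It tends uniformly to the identity as $a\to e$, so it is injective for $a$ near $e$. Its image is open and closed, and $\whfM$ is connected since it has a dense leaf. So $R_a$ is a foliated diffeomorphism.

The flows of smooth vector fields tangent to the leaves act transitively on each leaf, and every $g'$ near $g$ lies on the leaf of $R_{\theta(g,g')}(g)$. Thus the group of foliated diffeomorphisms has open orbits, and so it acts transitively.

Suppose that $\fM$ is a matchbox manifold. Each set $\{y\mid(x,y)\in\Sigma\}$ embeds in a transversal by Lemma~\ref{lem-sigma}(2), so it is totally disconnected. On a connected subset of $C_o$, the coordinates $x_1,x_2,\ldots$ are therefore successively constant. Hence $C_o$ is totally disconnected, and so is $\cD$, which consists of maps from $C_o$ to itself. Each transversal $\widehat T_i$ maps to $T_i$ with fibers homeomorphic to $\cD$, so it is totally disconnected as well.
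\end{proof}

\begin{remark}
{\rm Let $\fM$ be a weak solenoid with projections $\Pi_k\colon\fM\to M_k$. We may take $\sigma(x,y)$ to be the point of the plaque of $y$ which lies over $\Pi_0(x)$. For large $k$, the set $\Sigma=\{(x,y)\mid\Pi_k(x)=\Pi_k(y)\}$ is a tube. A chain is then a sequence in a single fiber of $\Pi_k$, and transport acts on all of its terms by the same map. So $\whfM_\Sigma$ and $\cD_\Sigma$ are the Molino space and the discriminant group which \cite{DHL} assigns to the presentation truncated at level $k$.}
\end{remark}

\subsection{Stability of the Molino sequence}\label{subsec-stability}
We next show that our construction can be compared with an arbitrary Molino sequence.

\begin{prop}\label{prop-compare}
Let $p\colon Y\to\fM$ be a Molino space. There is $\e>0$ such that, for every tube $\Sigma\subset\cN(\e)$, there is a morphism $Y\to\whfM_\Sigma$.
\end{prop}
\begin{proof}
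Let $\theta_Y$ satisfy (G1) and (G2) for $Y$, and let $A$ be a small neighborhood of the identity in its structural group. For $y\in Y$ and $a\in A$, choose $y'$ near $y$ with $\theta_Y(y,y')=a$. Let $y\star a$ be the point of the plaque of $y'$ which lies over $\sigma(p(y),p(y'))$. It is the only point near $y$ for which $\theta_Y(y,y\star a)=a$ and $(p(y),p(y\star a))$ is a normal pair.

For fixed $a$, the map $y\mapsto y\star a$ is continuous, and it acts on transverse coordinates by $t\mapsto ta$. So if $\widetilde\gamma$ is a leafwise path in $Y$, then $\widetilde\gamma\star a$ is a leafwise path, and its projection is a companion of $p\circ\widetilde\gamma$.

Since $p$ is the orbit map of a compact group, there is $\e>0$ with the following property. Whenever $(p(y),x')\in\cN(\e)$, some point over $x'$ is so close to $y$ that it equals $y\star a$ for some $a\in A$.

Let $\Sigma\subset\cN(\e)$, and fix $y_0$ over $o$. For each chain $c\in C_o$ we can then choose $a_1,a_2,\ldots\in A$ such that the continuous map
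\[
\Psi_c(y)=\bigl(p(y),\ p(y\star a_1),\ p((y\star a_1)\star a_2),\ \ldots\bigr)
\]
satisfies $\Psi_c(y_0)=c$. If $\gamma$ is a leafwise path from $o$ whose lift from $y_0$ ends at $y$, then $\tau_\gamma(c)=\Psi_c(y)$.

Let $Z\subset Y\times\whfM_\Sigma$ be the closure of the set of these pairs $(y,\tau_\gamma)$. Every $(y,g)\in Z$ satisfies $g(c)=\Psi_c(y)$ for all $c$, so $g$ is determined by $y$. Since $Y$ is minimal, $Z$ projects onto $Y$. Therefore $Z$ is the graph of a continuous map over $\fM$. This map commutes with lifting on the leaf of $y_0$, and so on all of $Y$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tower}]
Choose tubes $\Sigma_1\supset\Sigma_2\supset\cdots$ which shrink to the diagonal, and put $\whfM_\ell=\whfM_{\Sigma_\ell}$. Restriction to the chains of $\Sigma_{\ell+1}$ defines a morphism $\whfM_\ell\to\whfM_{\ell+1}$. Proposition~\ref{prop-compare} gives the first assertion. It also shows that, if the tower is eventually constant, then its final term is a quotient of every Molino space.

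Conversely, suppose that $Y$ is a quotient of every Molino space, and choose a morphism $Y\to\whfM_m$. For $\ell\geq m$, consider the composition
\[
\whfM_\ell\longrightarrow Y\longrightarrow\whfM_m\longrightarrow\whfM_\ell .
\]
It sends $e$ to some $k\in\cD_{\Sigma_\ell}$, so it is the bijection $g\mapsto gk$. The first two maps are onto, and hence the last one is injective.
\end{proof}

\section{Riemannian presentations}\label{sec-presentations}

In this section, we prove Theorem~\ref{thm-presentation} and its corollaries. We treat two cases together:
\begin{itemize}
\item $Y=\whfM$ and $K=\cD$, where $\fM$ is smooth, minimal and equicontinuous;
\item $Y$ is any smooth minimal $G$-foliated space, and $K$ is trivial.
\end{itemize}
In both cases $K$ acts freely on $Y$ by isometries, and \eqref{eq-equivariance} holds. By (G1), we have $(ab)^k=a^kb^k$ for $a,b$ near $e$ and all $k\in K$. Since $K$ is compact, $e$ has a basis of $K$-invariant neighborhoods in $G$.

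There is also a smooth $K$-invariant map $\iota\colon Y\to\mR^m$ which is an immersion on each leaf. Indeed, take the map $(\chi_iu_i)_{1\leq i\leq\nu}$ on $Y/K$, with $\chi_i$ as in the proof of Lemma~\ref{lem-sigma}, and pull it back to $Y$.

\subsection{Lie quotients}
We use the Gleason--Yamabe theorem \cite[Chapter IV]{MZ}: a locally compact group has an open subgroup $G'$ such that every neighborhood of the identity contains a compact normal subgroup $N$ of $G'$ for which $G'/N$ is a Lie group.

\begin{lemma}\label{lem-subgroups}
After replacing $G$ by an open subgroup, there are $K$-invariant compact normal subgroups $N_1\supset N_2\supset\cdots$ shrinking to $e$, such that each $G_j=G/N_j$ is a Lie group. There are also $K$-invariant functions $\psi_j\geq0$ on $G$, pulled back from smooth functions on $G_j$, whose supports shrink to $e$ and whose integrals for left Haar measure equal $1$.
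\end{lemma}
\begin{proof}
Let $V\subset G'$ be a small symmetric $K$-invariant neighborhood of $e$, and replace $G$ by the subgroup generated by $V$. Let $N\subset V$ be a compact normal subgroup with Lie quotient. A Lie group has no small subgroups, so there is a $K$-invariant neighborhood $W\subset V$ such that every subgroup contained in $W$ lies in $N$.

Choose a compact normal subgroup $N'\subset W$ with Lie quotient. Each $(N')^k$ is a subgroup contained in $W$, and it is normalized by $V$. The closed subgroup generated by all the $(N')^k$ is therefore normal and $K$-invariant, and lies between $N'$ and $N$. So its quotient is a Lie group. Repeating this construction inside smaller and smaller neighborhoods gives the groups $N_j$.

The group $K$ acts near the identity of $G_j$ by continuous local automorphisms, and hence linearly in exponential coordinates. Choose a $K$-invariant inner product on the Lie algebra of $G_j$. For $\psi_j$, take the normalized pullback of a radial bump function of small radius.
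\end{proof}

A local automorphism multiplies the Haar measure near $e$ by a constant. For the elements of $K$ this constant is $1$, since they preserve a small compact neighborhood of $e$.

\subsection{Averaging the plaques}\label{subsec-averaging}
We now construct coordinates in which the plaques depend smoothly on their position in $G_j$. Let $\Pi_y$ be the orthogonal projection of $\mR^m$ onto the image under $d\iota$ of the tangent space to the leaf at $y$. Put $\Pi_y^\perp=I-\Pi_y$. We identify the image of $\Pi_y$ with $\mR^n$.

\begin{prop}\label{prop-averaging}
There are $r_1>0$ and, for all large $j$, smooth $K$-invariant maps $f_j\colon Y\to\mR^m$, which converge to $\iota$ together with their derivatives along the leaves, such that the following hold for each $y\in Y$.
\begin{enumerate}
\item The map $(v,t)=(\Pi_yf_j,\ \theta(y,\cdot))$ is a smooth foliated coordinate system on the ball $B(y,r_1)$, with open image in $\mR^n\times G$.
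\item On this ball $f_j=F_y(v,tN_j)$, where $F_y$ is a $C^\infty$ map on an open subset of the manifold $\mR^n\times G_j$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: distance functions.} Choose $r_0$ so small that $\theta$ is defined and satisfies (G1) on sets of diameter $4r_0$, and $\iota$ separates any two distinct points $y'\approx y''$ in such a set. Put
\begin{align*}
P(y,a)&=\{y'\mid d(y,y')\leq r_0,\ \theta(y,y')=a\},\\
\phi(y,a,z)&=\tfrac12\,\mathrm{dist}\bigl(z,\iota(P(y,a))\bigr)^2 .
\end{align*}
As $a\to e$ and $z-\iota(y)\to0$, the points of $P(y,a)$ whose images are nearest to $z$ tend to $y$, uniformly in $y$. This follows from compactness and the choice of $r_0$. So only a small piece of a plaque is relevant to $\phi$.

By the tubular neighborhood theorem with parameters, for $a$ in a fixed neighborhood of $e$ and $z$ in a ball of fixed radius about $\iota(y)$, the function $\phi$ is smooth in $z$, and all of its $z$-derivatives are continuous in $(y,a,z)$. On possibly smaller neighborhoods, and for $y'$ near $y$, properties (G1) and \eqref{eq-equivariance} give
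\[
\phi(y',a,z)=\phi(y,\theta(y,y')a,z),\qquad \phi(yk,a^k,z)=\phi(y,a,z).
\]

\emph{Step 2: averaging.} For large $j$, define
\[
\Phi_j(y,z)=\int_G\phi(y,a,z)\,\psi_j(a)\,da,\qquad \Phi_\infty(y,z)=\phi(y,e,z).
\]
These functions are $K$-invariant in $y$, and $\Phi_j\to\Phi_\infty$ uniformly, together with all $z$-derivatives. For $y'$ near $y$ and $t=\theta(y,y')$, left invariance of the Haar measure gives
\begin{equation}\label{eq-convolution}
\Phi_j(y',z)=\int_G\phi(y,b,z)\,\psi_j(t^{-1}b)\,db .
\end{equation}
The right side is a $C^\infty$ function of $(tN_j,z)\in G_j\times\mR^m$.

At $z=\iota(y)$, the gradient of $\Phi_\infty(y,\cdot)$ vanishes and its Hessian is $\Pi_y^\perp$. So for large $j$, and $z$ near $\iota(y)$, the Hessian of $\Phi_j(y,\cdot)$ has $n$ eigenvalues near $0$ and $m-n$ eigenvalues near $1$. Let $Q_j(y,z)$ be its spectral projection for the eigenvalues near $1$, and put
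\[
W_j(y,z)=Q_j(y,z)\,\nabla_z\Phi_j(y,z).
\]
Then $W_j$ is $K$-invariant, and $W_j\to W_\infty$ with all $z$-derivatives. At $z=\iota(y)$ we have $W_\infty=0$ and $D_zW_\infty=\Pi_y^\perp$. By \eqref{eq-convolution}, for $y'$ near $y$ we can write
\begin{equation}\label{eq-omega}
W_j(y',z)=\omega_{j,y}\bigl(\theta(y,y')N_j,\,z\bigr),
\end{equation}
where $\omega_{j,y}$ is $C^\infty$. In particular, $W_j(y',z)$ is locally constant as $y'$ moves in a leaf.

The data above are continuous in $(y,j)$, including at $j=\infty$. By compactness, the sizes of all neighborhoods in the rest of the proof can be chosen independently of $y$ and of large $j$.

\emph{Step 3: the maps $f_j$.} Consider the equation
\begin{equation}\label{eq-implicit}
\Pi_y(z-\iota(y))+\Pi_y^\perp W_j(y,z)=0 .
\end{equation}
For $j=\infty$ it has the solution $z=\iota(y)$, at which the $z$-derivative of the left side is the identity. By the implicit function theorem with parameters, for large $j$ there is a unique solution $z=f_j(y)$ near $\iota(y)$. The map $f_j$ is smooth along the leaves, and converges to $\iota$ with its derivatives along the leaves. It is $K$-invariant by uniqueness.

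The two terms of \eqref{eq-implicit} are orthogonal, so both vanish at the solution. As $Q_j$ is close to $\Pi_y^\perp$, the projection $\Pi_y^\perp$ is injective on the image of $Q_j$. Hence
\begin{equation}\label{eq-zero}
W_j(y,f_j(y))=0 .
\end{equation}

On each plaque passing near $y$, the map $\Pi_yf_j$ is $C^1$-close to $\Pi_y\iota$, which is a local diffeomorphism at $y$. With (G2), the inverse function theorem with parameters gives (1), for some $r_1$ independent of $y$ and $j$.

For (2), consider the maps $\Theta_{\bar t}(z)=\Pi_yz+\Pi_y^\perp\omega_{j,y}(\bar t,z)$, where $\bar t=tN_j$ and $t$ is near $e$. On a fixed small ball about $\iota(y)$ their derivatives are within $1/2$ of the identity. So they are diffeomorphisms of this ball onto open sets, and they depend smoothly on $\bar t$. Decrease $r_1$ so that the ball contains $f_j(B(y,r_1))$ for all large $j$. If $y'$ has coordinates $(v,t)$, then \eqref{eq-omega} and \eqref{eq-zero} give $\Theta_{\bar t}(f_j(y'))=v$. Thus (2) holds with $F_y(v,\bar t)=\Theta_{\bar t}^{-1}(v)$.
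\end{proof}

\subsection{Construction of the presentation}
The coordinates just obtained turn right translation by a small subgroup into a group action on $Y$.

\begin{prop}\label{prop-lie}
For large $j$, the group $N_j$ acts freely on $Y$, and for all $\ell\geq j$ the following hold.
\begin{enumerate}
\item $Y_\ell=Y/N_\ell$ is a closed manifold with a smooth minimal Lie foliation. The map $Y_{\ell+1}\to Y_\ell$ is a smooth principal $N_\ell/N_{\ell+1}$-bundle, and $Y=\varprojlim Y_\ell$.
\item The manifolds $M_\ell=Y_\ell/K$ form a Riemannian presentation, and $Y/K=\varprojlim M_\ell$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $f=f_j$. For $y\in Y$ and $a\in N_j$, let $y\bullet a$ be the point with coordinates $(\Pi_yf(y),a)$ in the chart centered at $y$. These charts have uniform size, and $N_j$ shrinks to $e$. So we can fix $j$ so large that $y\bullet a$ always exists and lies within $r_1/8$ of $y$.

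By Proposition~\ref{prop-averaging}, $y\bullet a$ is the unique point $y'\in B(y,r_1)$ such that
\[
f(y')=f(y),\qquad\theta(y,y')=a .
\]
This description and (G1) show that $\bullet$ is a free right action. They also show that, on the half-size ball of any chart, it is given by $(v,t)\bullet a=(v,ta)$. In particular it is continuous. By \eqref{eq-equivariance}, we have $(y\bullet a)k=(yk)\bullet a^k$ for $k\in K$.

The sets $B(y,r_1/4)\bullet N_j$ are open and invariant. On their images in the compact Hausdorff space $Y_\ell$, the pair $(v,tN_\ell)$ is a chart with values in $\mR^n\times G_\ell$. The change from the chart centered at $y$ to the one centered at $y'$ is
\[
(v,\,tN_\ell)\longmapsto\bigl(\Pi_{y'}F_y(v,tN_j),\ \theta(y',y)\,tN_\ell\bigr).
\]
This map is $C^\infty$, and is transversely a left translation. So $Y_\ell$ is a closed manifold with a Lie foliation. The map $Y\to Y_\ell$ is the identity in the coordinate $v$, and so this foliation is minimal. The other claims in (1) can be read off from the charts.

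The group $K$ acts on $Y_\ell$. From the chart centered at $y$ to the chart centered at $yk$, an element $k$ acts by $(v,t)\mapsto(v,t^k)$. So it induces a foliated diffeomorphism of $Y_\ell$. If $k$ is near $e$, then by \eqref{eq-equivariance} and the invariance of $f$, it acts within a single chart by
\begin{equation}\label{eq-kaction}
(v,t)\longmapsto(v,tk).
\end{equation}

Suppose that $k$ fixes a point of $Y_\ell$, so that $yk=y\bullet a$ for some $y\in Y$ and $a\in N_\ell$. The compact group $K$ acts freely on the compact space $Y$. So if $j$ was chosen large enough, then $k$ is near $e$, and $k=\theta(y,yk)=a$. Together with \eqref{eq-kaction}, this shows that $K_\ell=K/(K\cap N_\ell)$ acts freely on $Y_\ell$. A neighborhood of the identity in $K_\ell$ embeds as a local subgroup of $G_\ell$, so $K_\ell$ is a Lie group. Its action is smooth by \eqref{eq-kaction}.

Therefore $M_\ell=Y_\ell/K_\ell$ is a closed manifold. It has foliated charts with values in the product of $\mR^n$ and the local coset space $G_\ell/K_\ell$. The transverse changes of coordinates are induced by left translations, and by the automorphisms $t\mapsto t^k$. A $K$-invariant inner product on the Lie algebra defines a left-invariant metric on $G_\ell$ which is preserved by these maps, and by the right translations \eqref{eq-kaction}. It descends to a holonomy invariant transverse metric on $M_\ell$. So the foliation of $M_\ell$ is Riemannian, and it is minimal because that of $Y_\ell$ is minimal.

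The maps $M_{\ell+1}\to M_\ell$ are submersions of closed connected manifolds, and so are fiber bundles. They are the identity in the coordinate $v$. Thus they are local diffeomorphisms on the leaves, and by compactness they restrict to coverings between leaves.

Finally, the natural map $Y/K\to\varprojlim M_\ell$ is continuous, and it is onto by compactness. It is injective because the groups $N_\ell$ shrink to $e$. It preserves the smooth leafwise coordinate $v$, so it is an isomorphism of smooth foliated spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-presentation}]
If $\fM$ is minimal and equicontinuous, apply Proposition~\ref{prop-lie}(2) to $Y=\whfM$ and $K=\cD$.

Conversely, let $\fM=\varprojlim M_\ell$ for a Riemannian presentation. Choose a regular atlas of $M_0$ so fine that the closures of any two intersecting charts lie in a larger chart. By lifting plaques, we obtain regular atlases for the manifolds $M_\ell$, with transversals $T_i^\ell$, and for $\fM$, with transversals $\varprojlim T_i^\ell$. Each leaf of $\fM$ projects onto a leaf of every $M_\ell$, so it is dense.

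At level $\ell$, each transition map extends to an isometry on a neighborhood of the closure of its domain. Hence there is $\delta_\ell>0$ such that the transition maps preserve all distances smaller than $\delta_\ell$, and then so do all of their compositions. Distances in $\varprojlim T_i^\ell$ are controlled, to any given accuracy, by the distances at a single level. So $\fM$ is equicontinuous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-finite}]
Write $\fM=\varprojlim M_\ell$ as in Theorem~\ref{thm-presentation}. A closed ball in $M_\ell$ lifts successively through the later bundles, and so embeds in $\fM$. Hence $\dim M_\ell\leq\dim\fM$. These dimensions are nondecreasing, so they are eventually constant, and from then on the bonding maps are finite coverings.

If infinitely many of these coverings have degree greater than one, then $\fM$ is locally the product of a disc and a Cantor set, and so is not locally connected. Otherwise $\fM\cong M_\ell$ for large $\ell$.
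\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-homogeneous}]
\'Alvarez L\'opez and Barral Lij\'o proved that a compact minimal foliated homogeneous space is $G$-foliated for a locally compact local group $G$ \cite[Theorem B]{AB}. By Theorem~\ref{thm-global}, we may take $G$ to be a group. Now apply Proposition~\ref{prop-lie}(1) with $K$ trivial.
\end{proof}

\subsection{Open problems}
Minimality was used in Propositions~\ref{prop-groupoid} and \ref{prop-group}, whereas Molino's theory for Riemannian foliations does not need it.

\begin{prob}
Determine which compact equicontinuous foliated spaces, not necessarily minimal, are inverse limits of Riemannian foliations.
\end{prob}

The existence part of Theorem~\ref{thm-molino} does not require smooth leaves, but our proof of homogeneity does. As noted in \cite{AB}, it may be possible to avoid this hypothesis.

\begin{prob}
Decide whether every compact minimal $G$-foliated space is foliated homogeneous.
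\end{prob}

\end{document}
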